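\documentclass[10pt,twocolumn,nofootinbib,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Probing non-Abelian gauge fields at a distance:\\ how many sources and parties are needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distant parties can probe a gauge field by locally interfering identical particles that come from several sources. For electromagnetism, everything they can learn is already contained in experiments with two sources and two parties, and it was left open whether this holds in other gauge theories~\cite{horvat}. In this work, we show that it fails for every non-Abelian compact Lie group, for which at least four sources and four parties are always needed. We then find the exact threshold for $U(n)$ and $SU(n)$. Experiments with $n+1$ sources and $n+1$ parties determine the statistics of all gauge-invariant experiments, except for $n=2$ and $n=4$, where the number is $n+2$. Neither number can be lowered, and this can be witnessed with single particles and beam-splitters. A threshold depending only on $n$ persists if every source may emit just one particle. Finally, as an application, we describe a non-Abelian Aharonov-Bohm effect that three parties can see but no two of them can.
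\end{abstract}

\maketitle

\section{Introduction}

A charged quantum particle can reveal a gauge field that exerts no force on it. In the Aharonov-Bohm effect~\cite{ab}, it does so through a phase attached to a closed loop. In a non-Abelian theory the phase becomes a unitary matrix acting on an internal degree of freedom, which we call colour. The trace of this matrix, the Wilson loop, is gauge invariant~\cite{wuyang}.

The loop does not have to be traced by a single particle. It can be assembled from the paths of several particles, which are joined by local measurements at distant locations~\cite{av,samuelsson,sim,retzker}. Such protocols have been central to the debate on whether the Aharonov-Bohm phase is generated locally~\cite{mv,horvat,saldanha}. In this context, Horvat, Gu\'erin, Apadula and Del Santo~\cite{horvat} considered arbitrarily many sources of single charged fermions and arbitrarily many parties performing linear operations. They proved that all outcome probabilities are fixed by the loop integrals that involve two sources and two parties. They also asked whether this reduction is a feature of all gauge theories or only of the Abelian ones.

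In this work, we answer that question and find what replaces the bipartite reduction. We first show that the reduction holds if and only if the gauge group is Abelian, and that three sources or three parties never suffice otherwise. We then turn to $U(n)$ and $SU(n)$, allowing arbitrary gauge-invariant states and measurements. Our main result is that the number of sources, and of parties, that is necessary and sufficient is
\begin{equation}\label{nu}
\nu_n=\begin{cases} n+2 & \text{for } n=2,4,\\ n+1 & \text{for all other } n.\end{cases}
\end{equation}
The reduction of Ref.~\cite{horvat} corresponds to $\nu_1=2$. The two exceptions are due to the Pauli and the Dirac matrices.

Several earlier results bear on this problem. Wilson loops determine a $U(n)$ or $SU(n)$ field on a graph up to gauge~\cite{durhuus,sengupta}, and their measurability was analysed in Ref.~\cite{beckman}. What matters here is how many different laboratories the loops must visit. Domokos and Szab\'o~\cite{ds} proved a Helly-type theorem for cosets, which implies that this number is finite, but their general estimate exceeds the dimension of the group. For $2\times2$ matrices under left and right multiplication, it is known that separating invariants need to involve four matrices and no more~\cite{domokos}. This is the algebraic counterpart of $\nu_2=4$ in the case of two sources. In linear optics, collective phases that escape lower-order interference are well known~\cite{menssen,shchesnovich,chien,oszmaniec}, and one of our examples is adapted from them. To our knowledge, the threshold~\eqref{nu} has not been obtained before.

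Section~\ref{sec:wilson} describes the setting and a protocol for measuring Wilson loops. Section~\ref{sec:reduction} presents the results, whose proofs are completed in the appendices. In Section~\ref{sec:ab} we apply them to an arrangement of three solenoids.

\section{Local measurements of Wilson loops}\label{sec:wilson}

Consider a network of $d$ sources and $N$ parties, in which a spacetime path $\gamma_{kj}$ leads from source $j$ to party $k$. The particles have colour space $\CC^n$, and the gauge group $G$ is a closed subgroup of $U(n)$. As in Ref.~\cite{horvat}, the gauge field is a classical background. Along $\gamma_{kj}$ it rotates the colour by
\begin{equation}
U_{kj}=\mathcal{P}\exp\Big(i\int_{\gamma_{kj}}A_\mu dx^\mu\Big)\in G .
\end{equation}
We treat these matrices as free parameters and call the collection $U=(U_{kj})$ a \emph{field}. Two fields are \emph{gauge equivalent} if
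\begin{equation}\label{gauge}
U'_{kj}=h_k\,U_{kj}\,g_j^\dagger
\end{equation}
for some $h_k,g_j\in G$.

An \emph{experiment} is specified by the state $\rho$ of the emitted particles and by the measurement operators $M_o$ of the parties. The superselection rule requires $\rho$ to be invariant under a gauge transformation at any one source, and $M_o$ under a gauge transformation at any one party (see e.g.\ Ref.~\cite{kmp}). We impose nothing else. In particular, many-particle states, neutral ancillas and all gauge-invariant local operations with classical communication are allowed. The probability of the outcome $o$ is
\begin{equation}
P(o)=\tr\big(M_o\,\mathcal{U}\rho\,\mathcal{U}^\dagger\big),
\end{equation}
where $\mathcal{U}$ applies $U_{kj}$ to every particle on $\gamma_{kj}$. The factors $g_j$ and $h_k$ in Eq.~\eqref{gauge} are absorbed by $\rho$ and $M_o$, so gauge-equivalent fields give the same probabilities.

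\subsection{A general method for measuring Wilson loops}\label{sec:ring}

A closed walk in the network visits parties and sources alternately, in the order $k_1,j_1,k_2,j_2,\dots,k_m,j_m$. Repetitions are allowed, and indices are taken modulo $m$. Its Wilson loop is
\begin{equation}\label{W}
W=\tr(X_m\cdots X_1),\qquad X_i=U_{k_ij_i}^\dagger U_{k_ij_{i-1}} .
\end{equation}
It can be measured by sending coloured particles through the ring interferometer of Refs.~\cite{yurke,sim}, as follows.

For each $i$, party $k_i$ sets up a 50/50 beam-splitter with input modes $a_i$ and $b_i$. Source $j_i$ emits a particle in an equal superposition of the modes $a_i$ and $b_{i+1}$, with an adjustable mechanical phase $\theta_i$ on the second one. The colour $\alpha_i$ of this particle is uniformly random, so its state is gauge invariant. It can be prepared, for instance, by creating a singlet pair and keeping the antiparticle.

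The parties postselect on finding one particle at each beam-splitter, which happens with probability $2^{1-m}$. Either all particles have then entered through the $a$ modes, or all through the $b$ modes. The postselected state is
\begin{equation}
\frac{1}{\sqrt2}\Big(\ket{a\dots a}\ket{\Psi_a}+\epsilon\, e^{i\theta}\ket{b\dots b}\ket{\Psi_b}\Big),
\end{equation}
where $\theta=\sum_i\theta_i$, and $\epsilon$ equals $1$ for bosons and $(-1)^{m-1}$ for fermions. The colour states are
\begin{equation}
\ket{\Psi_a}=\bigotimes_i U_{k_ij_i}\ket{\alpha_i},\quad
\ket{\Psi_b}=\bigotimes_i U_{k_ij_{i-1}}\ket{\alpha_{i-1}} .
\end{equation}
Their overlap is $\prod_i\bra{\alpha_i}X_i\ket{\alpha_{i-1}}$, whose average over the colours is $W/n^m$. Let $s_i=\pm1$ record which output port of the $i$-th beam-splitter clicks. The observable $s_i$ exchanges the modes $a_i$ and $b_i$, and therefore
\begin{equation}\label{corr}
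\langle s_1\cdots s_m\rangle=\frac{\epsilon}{n^m}\,\mathrm{Re}\big(e^{i\theta}W\big).
\end{equation}
Two settings of $\theta$ yield $W$. We call this a \emph{ring experiment}. It involves only the sources and parties that lie on the walk. For $m=2$ and $n=1$ it is the bipartite protocol of Ref.~\cite{horvat}.

\section{Coloured particles and the reduction to small experiments}\label{sec:reduction}

We say that $G$ is \emph{$(d_0,N_0)$-reducible} if the following holds in networks of every size: whenever two fields give the same probabilities in all experiments that involve at most $d_0$ sources and at most $N_0$ parties, they give the same probabilities in all experiments.

It is convenient to translate this into a statement about matrices. The non-Abelian counterpart of a bipartite loop integral is the holonomy
\begin{equation}\label{H}
H_{kl}(j)=U_{k1}^\dagger U_{kj}U_{lj}^\dagger U_{l1},
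\end{equation}
which acts on the colour space at source $1$. It satisfies $H_{kl}(j)^\dagger=H_{lk}(j)$ and $H_{kr}(j)H_{rl}(j)=H_{kl}(j)$. Two fields are gauge equivalent if and only if there is a single $g\in G$ such that
\begin{equation}\label{conj}
g\,H_{kl}(j)\,g^\dagger=H'_{kl}(j)\qquad\text{for all }k,l,j .
\end{equation}
Indeed, Eq.~\eqref{gauge} implies Eq.~\eqref{conj} with $g=g_1$. Conversely, given $g$, fix a party $r$ and set $h_k=U'_{k1}gU_{k1}^\dagger$ and $g_j=U_{rj}'^{\dagger}h_rU_{rj}$. Then
\begin{equation}
h_kU_{kj}g_j^\dagger=U'_{k1}\,gH_{kr}(j)g^\dagger\,U_{r1}'^{\dagger}U'_{rj}=U'_{kj}.
\end{equation}

For $G=U(n)$ or $SU(n)$, equal statistics imply gauge equivalence. This is the familiar completeness of Wilson loops~\cite{durhuus,sengupta}. Ring experiments measure the traces of all products of the holonomies~\eqref{H}, and unitary representations with equal characters are unitarily equivalent. Hence Eq.~\eqref{conj} has a unitary solution, which can be multiplied by a phase so as to lie in $SU(n)$. The same argument applies to any subnetwork.

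\subsection{Failure of the bipartite reduction}

Suppose first that $G$ is Abelian. It is then diagonal in some colour basis, and a source may emit a particle of definite colour. Ring experiments with $m=2$ therefore measure the entries of the diagonal matrices $H_{kl}(j)$. If these agree for two fields, Eq.~\eqref{conj} holds with $g=\id$.

If $G$ is not Abelian, each subnetwork may require a different $g$, and no common choice need exist. In Appendix~\ref{app:examples} we show that any two non-commuting elements of $G$ produce such an obstruction. This settles the question of Ref.~\cite{horvat}.

\begin{result}\label{r1}
If $G$ is Abelian, it is $(2,2)$-reducible. If $G$ is not Abelian, it is not $(d_0,N_0)$-reducible whenever $d_0\le3$ or $N_0\le3$.
\end{result}

\subsection{General case}\label{sec:general}

How large must the experiments be, then? For the unitary groups there is an exact answer.

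\begin{result}\label{r2}
The groups $U(n)$, $n\ge1$, and $SU(n)$, $n\ge2$, are $(d_0,N_0)$-reducible if and only if $d_0\ge\nu_n$ and $N_0\ge\nu_n$, with $\nu_n$ given by Eq.~\eqref{nu}.
\end{result}

Necessity is proved in Appendix~\ref{app:examples}. The pairs of fields constructed there are distinguished by a ring experiment in which every source emits one particle. The lower bounds in Results~\ref{r1} and~\ref{r2} thus already apply to the type of experiment considered in Ref.~\cite{horvat}.

Sufficiency rests on the following statement, which we prove in Appendices~\ref{app:irr} and~\ref{app:main}.

\begin{proposition}
Suppose that two $U(n)$ fields are gauge equivalent on every subnetwork formed by all the sources and at most $\nu_n$ parties. Then they are gauge equivalent.
\end{proposition}

Taking the adjoint of Eq.~\eqref{gauge} exchanges sources and parties, so the Proposition also holds with their roles reversed. Now let two fields give the same statistics, and hence be gauge equivalent, on all subnetworks with at most $\nu_n$ sources and $\nu_n$ parties. The reversed Proposition removes the restriction on the sources, and the Proposition itself removes the one on the parties. The fields are thus equivalent over $U(n)$. If they take values in $SU(n)$, rescaling $g$ in Eq.~\eqref{conj} makes them equivalent over $SU(n)$ as well.

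For a direct product of such groups, acting on the direct sum of their colour spaces, each factor can be probed separately and gauge equivalence holds factor by factor. The threshold is then the largest among those of the factors. Since $\nu_2=\nu_3=4$, the threshold of $SU(3)\times SU(2)\times U(1)$ is four, the smallest value that Result~\ref{r1} permits.

\subsection{Sources of single particles}

The reconstruction above uses walks that may return to the same source, which must then emit several particles. Suppose instead that every source can emit only one particle, of uniformly random colour. Suppose also that the parties perform colour-independent linear operations and count particles. We call these \emph{single-shot experiments}. They have access only to walks with distinct sources, so it is not obvious that any bounded size is enough. In Appendix~\ref{app:single} we show that it is.

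\begin{result}\label{r3}
Let $G$ be any closed subgroup of $U(n)$. If two fields give the same probabilities in all single-shot ring experiments with at most $6n^4$ particles, they do so in all single-shot experiments.
\end{result}

In contrast to $\nu_n$, we do not claim that this number is optimal.

\section{A three-party Aharonov-Bohm effect}\label{sec:ab}

The bipartite reduction already fails with three particles. Take $G=SU(2)$, three sources and three parties. Surround each of the paths $\gamma_{13}$, $\gamma_{21}$ and $\gamma_{32}$ by a small toroidal solenoid. The potential of each solenoid is an ordinary Abelian potential, supported near the disc that it bounds, multiplied by a Pauli matrix. The three supports are disjoint, so the field strength vanishes on all the paths. We choose the fluxes such that
\begin{equation}
U_{13}=i\sigma_y,\qquad U_{21}=i\sigma_x,\qquad U_{32}=\pm i\sigma_z,
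\end{equation}
while $U_{kj}=\id$ on the six remaining paths. The sign is set by the direction of the flux in the third solenoid.

No experiment that leaves out a source or a party depends on this sign. Leaving out a laboratory removes one of the three special paths. If it is $\gamma_{32}$, nothing that remains depends on the sign. If it is $\gamma_{13}$ or $\gamma_{21}$, the sign is reversed by the constant gauge transformation $i\sigma_x$ or $i\sigma_y$, respectively.

On the other hand, the walk with $k_i=j_i=i$ has $W=\tr(U_{32}U_{21}U_{13})=\pm2$. For $\theta=0$, Eq.~\eqref{corr} gives
\begin{equation}
\langle s_1s_2s_3\rangle=\pm\frac14 ,
\end{equation}
with a postselection probability of $1/4$. The three parties can therefore detect the reversal of one solenoid by comparing their clicks, although no two of them can, whatever they measure.

\section{Conclusions and Outlook}

We have determined how many laboratories must cooperate in order to extract all the information about a gauge field that is available in a network. Two sources and two parties suffice exactly when the gauge group is Abelian, and at least four of each are needed otherwise. For $U(n)$ and $SU(n)$ the threshold is $n+1$, and it rises to $n+2$ precisely for $n=2$ and $n=4$. The sufficiency of these numbers covers all gauge-invariant experiments, while their necessity can be seen with beam-splitters and single particles.

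These statements concern exact probabilities and the worst case over all fields. The signal in Eq.~\eqref{corr} decreases exponentially with the length of the walk, so it would be useful to know how many particles and repetitions a reconstruction requires. The number of particles is tied to the length problem for matrix algebras, for which a linear bound has recently been announced~\cite{paz}. It also remains to find the optimal form of Result~\ref{r3}, and the thresholds of the orthogonal, symplectic and exceptional groups.

\onecolumngrid
\appendix

\section{Fields that small experiments cannot distinguish}\label{app:examples}

Here we prove the lower bounds in Results~\ref{r1} and~\ref{r2}. The case of $U(1)$ is immediate. With one source or one party all fields are gauge equivalent, whereas a bipartite loop can carry any phase.

In the other cases we take $m$ sources and $m$ parties, and use the walk with $k_i=j_i=i$, for which $X_i=U_{ii}^\dagger U_{i,i-1}$. This walk visits every source once. We need two fields for which its Wilson loops $W$ and $W'$ differ, but which become gauge equivalent when any party (or any source) is removed. We build them from two lists $V_1,\dots,V_m$ and $V'_1,\dots,V'_m$ of elements of $G$.

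\subsection{Four laboratories for every non-Abelian group}

Let $m$ be even. Suppose that, whenever one index is deleted, there are $h,g\in G$ such that
\begin{equation}\label{leftright}
V'_k=hV_kg^\dagger\qquad\text{for all remaining }k .
\end{equation}
Consider the two fields
\begin{equation}\label{twofields}
\text{(i)}\quad U_{kj}=\begin{cases}V_k & j\text{ even},\\ \id & j\text{ odd},\end{cases}
\qquad\qquad
\text{(ii)}\quad U_{kj}=\begin{cases}V_j & k\text{ even},\\ \id & k\text{ odd},\end{cases}
\end{equation}
and their primed versions. In case (i), $U$ and $U'$ are equivalent once a party is removed: apply $g$ at the even sources and $h$ everywhere else. In case (ii), they are equivalent once a source is removed: apply $h$ at the even parties and $g$ everywhere else. In both cases
\begin{equation}\label{alt}
W=\tr\big(V_m^\dagger V_{m-1}\cdots V_2^\dagger V_1\big).
\end{equation}
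Hence, if $W\ne W'$, reducibility requires both $N_0\ge m$ and $d_0\ge m$.

Now take $x,y\in G$ with $xy\ne yx$, and set
\begin{equation}
(V_1,V_2,V_3,V_4)=(\id,\,y,\,xy,\,x),\qquad (V'_1,V'_2,V'_3,V'_4)=(\id,\,y,\,yx,\,x).
\end{equation}
When the index $1$, $2$, $3$ or $4$ is deleted, Eq.~\eqref{leftright} holds with $(h,g)$ equal to $(yx^\dagger,x^\dagger y)$, $(x^\dagger,x^\dagger)$, $(\id,\id)$ or $(y,y)$, respectively. However, $W=n$ and $W'=\tr(x^\dagger yxy^\dagger)$. These differ, since the identity is the only unitary with trace $n$. This completes the proof of Result~\ref{r1}.

\subsection{The bound $n+1$}

Let $n\ge2$ and $m=n+1$. We use vectors whose overlaps form a cycle, as is done for collective phases in Refs.~\cite{shchesnovich,chien,oszmaniec}. In terms of an orthonormal basis $e_1,\dots,e_n$, let
\begin{equation}
v_1=e_1,\qquad v_k=e_{k-1}-e_k\quad(2\le k\le n),\qquad v_{n+1}=e_1+\dots+e_{n-1}+ie_n .
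\end{equation}
Two different vectors overlap exactly when they are cyclic neighbours. All the overlaps are real, except for $\ip{v_{n+1}}{v_n}=1+i$ and its conjugate. If $P_k$ denotes the projector onto $v_k$, the number $\tau=\tr(P_{n+1}\cdots P_1)$ is therefore not real. Define the elements of $SU(n)$
\begin{equation}
V_k=e^{-i\pi/n}(\id-2P_k),\qquad V'_k=e^{-i\pi/n}(\id-2\bar P_k),
\end{equation}
where the bar denotes complex conjugation. Set $U_{k,k-1}=V_k$ (indices modulo $m$) and $U_{kj}=\id$ otherwise, and define $U'$ in the same way.

Removing a party or a source removes one $V_k$. The remaining vectors form an open chain, so their phases can be changed to make their Gram matrix real. They then have the same Gram matrix as their complex conjugates. Hence there is a unitary $c$, which we may take in $SU(n)$, such that $cP_kc^\dagger=\bar P_k$ for all remaining $k$. Applying $c$ at every laboratory turns $U$ into $U'$.

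It also follows that all traces involving at most $n$ of the projectors agree for the two lists. Expanding $W=\tr(V_{n+1}\cdots V_1)$, we obtain
\begin{equation}
W-W'=\big(-2e^{-i\pi/n}\big)^{n+1}(\tau-\bar\tau)\ne0 .
\end{equation}
Thus $d_0,N_0\ge n+1$ is necessary for both $SU(n)$ and $U(n)$.

\subsection{The bound $n+2$ for $n=2$ and $n=4$}

For these two values there are $n+1$ anticommuting Hermitian unitaries $\Gamma_1,\dots,\Gamma_{n+1}$ on $\CC^n$ whose product is a multiple of the identity. They are the three Pauli matrices and the five Euclidean Dirac matrices. Let $m=n+2$, $V_1=\id$ and $V_{k+1}=i\Gamma_k$. Let the primed list be the same, except that $V'_m=-V_m$. All these matrices lie in $SU(n)$, and both lists satisfy $V_k^\dagger V_l+V_l^\dagger V_k=0$ for $k\ne l$.

Delete one index and choose a remaining index $r$. The $n$ unitaries $V_r^\dagger V_k$, with $k\neq r$ remaining, anticommute and square to $-\id$. They thus represent the complex Clifford algebra on $n$ generators, which is the algebra of matrices of size $2^{n/2}=n$. This representation is unique up to unitary equivalence, so $cV_r^\dagger V_kc^\dagger=V_r'^{\dagger}V'_k$ for some $c\in SU(n)$. Equation~\eqref{leftright} then holds with $h=V'_rcV_r^\dagger$ and $g=c$. Finally, Eq.~\eqref{alt} gives $W'=-W\ne0$. The fields~\eqref{twofields} therefore show that $d_0,N_0\ge n+2$ is necessary.

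\section{Irredundant sets of matrices}\label{app:irr}

In what follows, an \emph{algebra} is a subalgebra of the complex $p\times p$ matrices $M_p$ that contains $\id$ and is closed under adjoints. In a suitable basis, an algebra and its commutant take the forms
\begin{equation}\label{blocks}
\bigoplus_i M_{\delta_i}\otimes\id_{\mu_i}\qquad\text{and}\qquad\bigoplus_i\id_{\delta_i}\otimes M_{\mu_i},\qquad\qquad\sum_i\delta_i\mu_i=p .
\end{equation}
We call the pairs $(\delta_i,\mu_i)$ the \emph{blocks} of the algebra. An invariant subspace is \emph{isolated} if it carries an irreducible representation of multiplicity one. Equivalently, the algebra contains every operator supported on that subspace. We use two facts.
\begin{itemize}
\item[(I1)] Every element of the commutant acts as a scalar on an isolated subspace. This is read off from Eq.~\eqref{blocks}.
\item[(I2)] If $E$ is isolated for $\cA$ and $\cA\subseteq\mathcal{B}$, then the linear span $\mathcal{B}E$ is isolated for $\mathcal{B}$. Indeed, for a non-zero $v\in E$ we have $\ket v\bra v\in\cA$. Hence $\mathcal{B}$ contains $B\ket v\bra vC$ for all $B,C\in\mathcal{B}$, and these operators span all those supported on $\mathcal{B}v=\mathcal{B}E$.
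\end{itemize}

A set of matrices is \emph{irredundant} if none of its elements lies in the algebra generated by the others. When adjoints are not included, irredundant generating sets of $M_p$ were studied by Laffey~\cite{laffey}, and Blumenthal and First~\cite{bf} showed that their largest size is $2p-1$ for $p>1$. We need the version with adjoints. We claim no priority for it, and include a proof for completeness. The strategy of deleting one generator and examining the rest is familiar from the analogous problem for permutation groups~\cite{whiston}.

\begin{lemma}\label{l1}
An irredundant set $X\subset M_p$ has at most $p$ elements. If the algebra it generates has an invariant line, it has at most $p-1$ elements.
\end{lemma}

\begin{proof}
We use induction on $p$. For $p=1$ the set is empty. Let $p\ge2$.

Suppose first that $X$ acts reducibly. Let $\sigma_1,\sigma_2,\dots$ be its inequivalent irreducible constituents, listed in any order, with dimensions $\delta_i<p$. If they remain irreducible and pairwise inequivalent on a subset $Y\subseteq X$, then $Y$ and $X$ both generate algebras of dimension $\sum_i\delta_i^2$, and so $Y=X$. We build such a $Y$ from the empty set, treating one constituent at a time. There are two cases.
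\begin{itemize}
\item On the current $Y$, $\sigma_i$ is equivalent to an earlier constituent. Then it is already irreducible on $Y$, the earlier constituent is unique, and the intertwiner is unique up to a factor. This intertwiner fails for some element of $X$. Adding that one element to $Y$ makes $\sigma_i$ inequivalent to all earlier constituents.
\item On the current $Y$, $\sigma_i$ is inequivalent to all earlier constituents. This persists when $Y$ grows. By induction, adding at most $\delta_i$ elements makes $\sigma_i$ irreducible, and none are needed if $\delta_i=1$.
\end{itemize}
Each constituent thus costs at most $\delta_i$ elements, and $|X|\le\sum_i\delta_i\le p$. If there is an invariant line, we treat it first at no cost, which gives $|X|\le p-1$.

Now let $X$ be irreducible, and suppose that $|X|\ge p+1$. Deleting one element leaves a reducible irredundant set with at least $p$ elements. For this set the count above is tight in every order. Thus all multiplicities are one, each constituent costs exactly $\delta_i$, and all $\delta_i\ge2$. Treat first a constituent $\sigma_1$ of largest dimension, and let $Y_1$ be the set of $\delta_1$ elements chosen for it. If another constituent $\sigma_i$ contained a copy of $\sigma_1$ upon restriction to $Y_1$, the two would be equivalent on $Y_1$. Treating $\sigma_i$ second would then cost $1<\delta_i$, which is impossible. So the space of $\sigma_1$ is isolated for the algebra generated by $Y_1$.

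As long as the isolated subspace is proper, the algebra of some element of $X$ fails to preserve it. By (I2), adding this element gives a strictly larger isolated subspace. After at most $p-\delta_1$ additions we reach $\CC^p$. Hence at most $p$ elements of $X$ generate $M_p$, which contradicts irredundance.
\end{proof}

\begin{lemma}\label{l2}
If two finite families of $n\times n$ unitaries are not simultaneously unitarily equivalent, the same is true of two corresponding subfamilies with at most $n+1$ members. If $n=1$, or if the first family is reducible, at most $n$ members are needed.
\end{lemma}

\begin{proof}
Regard the families as representations $\pi$ and $\pi'$ of a free group. They have the same dimension, so some irreducible representation $\sigma$, of dimension $\delta$, occurs more often in $\pi$ than in $\pi'$. By Lemma~\ref{l1}, $\sigma$ is irreducible on a set $Y$ of at most $\delta$ generators, which is empty if $\delta=1$. The space $\Hom_Y(\sigma,\pi')$ of maps that intertwine the generators in $Y$ then has dimension at most $n/\delta$. While it is larger than $\Hom(\sigma,\pi')$, we can lower its dimension by adding a generator to $Y$. After at most $n/\delta$ additions,
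\begin{equation}
\dim\Hom_Y(\sigma,\pi')=\dim\Hom(\sigma,\pi')<\dim\Hom(\sigma,\pi)\le\dim\Hom_Y(\sigma,\pi),
\end{equation}
so $\pi$ and $\pi'$ are inequivalent on $Y$. If $\delta=1$, then $|Y|\le n$. Otherwise $|Y|\le\delta+n/\delta=n+1-(\delta-1)(n-\delta)/\delta$. This is at most $n+1$, with equality only if $\delta=n$, that is, only if $\pi$ is irreducible.
\end{proof}

\section{Local measurements in a general $U(n)$ field}\label{app:main}

We now prove the Proposition of Section~\ref{sec:general}. Let $U$ and $U'$ be inequivalent fields. We discard parties until we reach a set $K$ on which the fields are still inequivalent, but become equivalent if any further party is removed. We have to show that $|K|\le\nu_n$.

For a non-empty $S\subseteq K$, let $\cA_S\subseteq M_n$ be the algebra generated by the holonomies $H_{kl}(j)$ with $k,l\in S$ and arbitrary $j$. We abbreviate $\cA_{\{k,l\}}$ as $\cA_{kl}$, and write $S+l$ and $S-l$ for adding and removing a party. Since $H_{kl}=H_{rk}^\dagger H_{rl}$, the algebra $\cA_S$ is generated by the $\cA_{rl}$ with $l\in S$, for any fixed $r\in S$. We say that a unitary \emph{intertwines} $S$ if it solves Eq.~\eqref{conj} for all $k,l\in S$. For the same reason, a unitary that intertwines two overlapping sets intertwines their union.

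Fix $r\in K$ and apply Lemma~\ref{l2} to the families $H_{rl}(j)$ and $H'_{rl}(j)$. Each member involves at most one party besides $r$. By the minimality of $K$ we obtain $|K|\le n+2$, and equality requires $n\ge2$ and $\cA_K=M_n$. This proves the Proposition for $n=1,2,4$. It remains to derive a contradiction from the assumptions
\begin{equation}\label{assume}
|K|=n+2,\qquad\cA_K=M_n,\qquad n=3\ \text{ or }\ n\ge5 .
\end{equation}

\subsection{A constraint on the blocks}

For each $a\in K$, choose a unitary $t_a$ that intertwines $K-a$. For $a\ne b$, let
\begin{equation}
B_{ab}=t_a^\dagger t_b .
\end{equation}
This operator commutes with $\cA_{K-a-b}$. It does not commute with $\cA_{K-a}$, for otherwise $t_b$ would intertwine both $K-a$ and $K-b$, and hence $K$. In particular, \emph{$B_{ab}$ is never a scalar}.

Fix two different parties $a$ and $r$. For each of the $n$ other parties $b$, there is thus a source $j_b$ such that $H_{rb}(j_b)$ does not commute with $B_{ab}$. It does commute with $B_{ac}$ for every $c\notin\{a,r,b\}$. It follows that both
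\begin{equation}\label{dual}
\{B_{ab}\}_{b\ne a,r}\qquad\text{and}\qquad\{H_{rb}(j_b)\}_{b\ne a,r}
\end{equation}
are irredundant sets of $n$ matrices.

Now let $S$ be a non-empty proper subset of $K$, and let $(\delta_i,\mu_i)$ be the blocks of $\cA_S$. Take $r\in S$ and $a\notin S$. The $n+1-|S|$ operators $B_{ab}$ with $b\notin S+a$ form an irredundant subset of the commutant of $\cA_S$, which acts faithfully on $\bigoplus_i\CC^{\mu_i}$. Lemma~\ref{l1} gives $n+1-|S|\le\sum_i\mu_i-\eta$, where $\eta=1$ if some $\mu_i$ equals $1$, and $\eta=0$ otherwise. Using $n=\sum_i\delta_i\mu_i$, we arrive at the key inequality
\begin{equation}\label{key}
\sum_i(\delta_i-1)\mu_i+\eta\le|S|-1 .
\end{equation}
It has three immediate consequences.
\begin{itemize}
\item[(a)] The algebra of any two parties is commutative.
\item[(b)] An isolated subspace of $\cA_S$ has dimension at most $|S|-1$. (This is trivially true for $S=K$ as well.)
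\item[(c)] In the algebra of three parties, a block with $\delta_i\ge2$ is either $(2,1)$ or $(2,2)$.
\end{itemize}

\subsection{A block $(2,2)$ forces $n=4$}

Suppose that the algebra of a triple $S$ has a block $(2,2)$. This is a four-dimensional subspace $D$ that carries the only two copies of a two-dimensional irreducible representation $\sigma$. Take any $l\notin S$ and decompose $\CC^n$ into irreducible subspaces of $\cA_{S+l}$. For $S+l$, the right-hand side of Eq.~\eqref{key} equals $3$.

If one summand contained both copies of $\sigma$, it would be isolated and have dimension at least $4$, contrary to (b). So two summands, of dimensions $\delta,\delta'\ge2$, contain one copy each. If they are equivalent, Eq.~\eqref{key} gives $2(\delta-1)\le3$. If they are not, both have multiplicity one, and it gives $(\delta-1)+(\delta'-1)+1\le3$. In either case $\delta=\delta'=2$, so the two summands add up to $D$.

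Thus $D$ is invariant under $\cA_{S+l}$ for every $l$, and hence under $\cA_K=M_n$. This means that $n=4$. Under the assumptions~\eqref{assume}, no triple can therefore have a block $(2,2)$.

Some triple $F$ has a non-commutative algebra, since otherwise all the generators $H_{rl}(j)$ of $\cA_K$ would commute. By (c), $\cA_F$ has an isolated subspace $E$ of dimension two. We fix $F$ and $E$, and write $R=K\setminus F$, so that $|R|=n-1$.

\subsection{The case $n\ge5$}

We first show that \emph{$E$ is not invariant under $\cA_{F+c}$ for any $c\in R$}. Suppose that it is. The commutative algebras $\cA_{ck}$, $k\in F$, generate $\cA_{F+c}$, which is not commutative on $E$. So two of them fail to commute on $E$. Hence there is an $f\in F$ such that the triple $F'=F-f+c$ acts irreducibly on $E$. Since blocks $(2,2)$ are excluded, $E$ is isolated for $\cA_{F'}$ too.

Fix $r\in F\cap F'$, and start from $E_0=E$ and $Q_0=\emptyset$. Suppose that $E_i$ has dimension $2+i$ and is isolated for both $\cA_{F\cup Q_i}$ and $\cA_{F'\cup Q_i}$, where $Q_i\subseteq R-c$ has $i$ elements. If $E_i\ne\CC^n$, it is not invariant under some $\cA_{rq}$, and necessarily $q\notin F\cup F'\cup Q_i$. Put $Q_{i+1}=Q_i+q$ and $E_{i+1}=\cA_{rq}E_i$. This space has dimension at least $3+i$. It is contained in $\cA_{F\cup Q_{i+1}}E_i$, which by (I2) and (b) is isolated and has dimension at most $3+i$. The two spaces therefore coincide, and the same holds with $F'$ in place of $F$. We can thus continue until $E_i=\CC^n$. The parties $r$ and $q$ used in this process differ from $f$ and $c$, so
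\begin{equation}\label{cyclic}
\cA_{K-f-c}\,E=\CC^n .
\end{equation}
Now choose $a\in R-c$. The operator $B_{ac}$ commutes with $\cA_F$, and $B_{fa}$ commutes with $\cA_{F'}$. By (I1), both act as scalars on $E$, and so does $B_{fc}=B_{fa}B_{ac}$. But $B_{fc}$ commutes with $\cA_{K-f-c}$, so Eq.~\eqref{cyclic} makes it a scalar on all of $\CC^n$. This is impossible, and the claim follows.

By the claim, (I2) and (b), for each $c\in R$ the algebra $\cA_{F+c}$ has a three-dimensional isolated subspace
\begin{equation}
\cA_{F+c}\,E=E\oplus\CC u_c ,
\end{equation}
where $u_c$ is a unit vector orthogonal to $E$. \emph{These vectors span $E^\perp$.} To see this, let $L$ be their span, and let $Q\subseteq R$ be such that the $u_q$, $q\in Q$, form a basis of $L$. The space $E\oplus L$ has dimension $2+|Q|$. It is contained in $\cA_{F\cup Q}E$, whose dimension is at most $2+|Q|$ by (I2) and (b). Hence $E\oplus L$ is invariant under $\cA_{F\cup Q}$. Every $c\in R$ belongs to some such $Q$, so $E\oplus L$ is invariant under $\cA_K$ and equals $\CC^n$.

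By (I1), we can choose the phases of the $t_a$, $a\in R$, so that they all agree on $E$. For $a,b\in R-c$, the operator $B_{ab}$ is a scalar on $E\oplus\CC u_c$, and this scalar is then $1$. Consequently the vector
\begin{equation}
u'_c=t_au_c\qquad(a\in R-c)
\end{equation}
does not depend on $a$. Since $|R|\ge3$, the same $a$ can be used for any two values of $c$. The vectors $u'_c$ thus have the same Gram matrix as the $u_c$, and satisfy the same linear relations.

There are $n-1$ vectors $u_c$ in a space of dimension $n-2$, so there is a non-trivial relation $\sum_c\lambda_cu_c=0$. As no $u_c$ vanishes, at least two coefficients, say $\lambda_a$ and $\lambda_b$, are non-zero. Then
\begin{equation}
t_au_a=-\frac{1}{\lambda_a}\sum_{c\ne a}\lambda_c\,t_au_c=-\frac{1}{\lambda_a}\sum_{c\ne a}\lambda_c\,u'_c=u'_a .
\end{equation}
So $t_au_c=u'_c$ for \emph{every} $c\in R$, and the same is true of $t_b$. The two unitaries agree on $E$ and on $E^\perp$, which gives $B_{ab}=\id$. This contradiction proves the Proposition for $n\ge5$.

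\subsection{The case $n=3$}

Let $K=\{1,\dots,5\}$ and $F=\{1,2,3\}$, so that $\cA_F=M_2\oplus\CC$ on $E\oplus E^\perp$. The algebra of every triple commutes with a non-scalar $B_{ab}$, and therefore has an invariant line. The algebra of every quadruple contains an irredundant set of three matrices by Eq.~\eqref{dual}, so by Lemma~\ref{l1} it has no invariant line. The algebra of every pair is commutative by (a) and non-scalar by Eq.~\eqref{dual}. It is thus either \emph{maximal}, meaning that it consists of all matrices diagonal in some basis, or it is spanned by $\id$ and a rank-one projector.

\emph{Some pair in $F$ has a maximal algebra.} Suppose not, and let $P_{12},P_{23},P_{13}$ be the three rank-one projectors. Any two of them generate $\cA_F$, so no two commute, and their ranges are three different lines in $E$. Choose $j$ such that $H_{12}(j)$ is not a scalar. In the identity $H_{12}(j)H_{23}(j)=H_{13}(j)$, divide each matrix by its eigenvalue on $E^\perp$. This gives
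\begin{equation}
(\id+\beta P_{12})(\id+\beta'P_{23})=\id+\beta''P_{13},\qquad\beta\ne0 .
\end{equation}
Take a non-zero $v\in E$ with $P_{23}v=0$. Then $P_{12}v\ne0$ and $\beta P_{12}v=\beta''P_{13}v$, so two of the lines coincide, which is a contradiction.

We may thus assume that $\cA_{12}$ is the algebra of diagonal matrices. For $l=3,4,5$, any invariant line of the triple $\{1,2,l\}$ is then a coordinate axis. No axis can serve for two values of $l$, since quadruples have no invariant line. We can therefore label the basis $e_3,e_4,e_5$ so that $\CC e_l$ is the only axis invariant under $\cA_{1l}$. It follows that $\cA_{1l}$ has an orthonormal eigenbasis $e_l,v_l,w_l$ with two properties: some element of $\cA_{1l}$ has different eigenvalues on $v_l$ and $w_l$, and each of these two vectors has non-zero components along both axes other than $\CC e_l$.

\emph{None of the algebras $\cA_{13},\cA_{14},\cA_{15}$ is maximal.} Suppose, for instance, that $\cA_{13}$ is. An invariant line of the triple $\{1,3,4\}$ is then spanned by $e_3$, $v_3$ or $w_3$, and this vector is a common eigenvector of $\cA_{14}$. We know that $e_3$ is not one. Neither is $v_3$ or $w_3$, because each of them overlaps with both $v_4$ and $w_4$ through its $e_5$ component. The other two cases follow by permuting the labels $3,4,5$.

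After exchanging $v_l$ and $w_l$ if necessary, $\cA_{1l}$ is therefore spanned by $\id$ and $P_l=\ket{v_l}\bra{v_l}$. Any two of the vectors $v_l$ share exactly one non-zero coordinate, so
\begin{equation}
\Delta=\tr(P_3P_4P_5)=\ip{v_3}{v_4}\ip{v_4}{v_5}\ip{v_5}{v_3}\ne0 .
\end{equation}
The operator $B=B_{54}$ commutes with $\cA_F$. Up to an overall phase, it thus multiplies $e_3$ by some $e^{i\phi}$ and fixes $e_4$ and $e_5$.

The projector $P'_l=t_aP_lt_a^\dagger$ is the same for all $a\notin\{1,l\}$. Using $a=2$ for all three projectors gives $\tr(P'_3P'_4P'_5)=\Delta$. Using instead $a=5$ for $l=3,4$, and $a=4$ for $l=5$, gives
\begin{equation}
\tr(P'_3P'_4P'_5)=\tr\big(P_3P_4\,BP_5B^\dagger\big)=e^{i\phi}\Delta .
\end{equation}
Hence $e^{i\phi}=1$, and $B_{54}$ is a scalar. This contradiction completes the proof of the Proposition, and with it that of Result~\ref{r2}.

\section{Local measurements with one particle per source}\label{app:single}

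Let us first identify the quantities on which a single-shot experiment depends. After the linear operations, the particle from source $j$ is in the state
\begin{equation}
\ket{\phi_j}=\sum_o z_{oj}\,\ket o\otimes U_{k(o)j}\ket{\alpha_j}.
\end{equation}
Here $o$ runs over the output modes, $k(o)$ is the party that holds mode $o$, and the amplitudes $z_{oj}$ do not depend on the field. These states are orthonormal. The probability of a detection pattern is a sum, over the sequences $(o_1,\dots,o_d)$ compatible with it, of
\begin{equation}
\sum_{\pi\in S_d}\epsilon(\pi)\prod_{j=1}^d z^*_{o_j\pi(j)}\,z_{o_jj}\,\bra{\alpha_{\pi(j)}}U_{k(o_j)\pi(j)}^\dagger U_{k(o_j)j}\ket{\alpha_j},
\end{equation}
where $\epsilon(\pi)$ is $1$ for bosons and the sign of $\pi$ for fermions. Averaging over the colours turns each cycle of $\pi$ into a multiple of a Wilson loop whose sources are all different. We call such loops \emph{simple}. Each of them is measured by a single-shot ring experiment.

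To prove Result~\ref{r3}, assume that $U$ and $U'$ agree on all simple loops with at most $6n^4$ sources. We must show that they agree on all simple loops. There is nothing to prove unless $d>6n^4$. We use the theorem of Procesi and Razmyslov~\cite{procesi,razmyslov}: every polynomial in the entries of complex $n\times n$ matrices $Y_1,\dots,Y_m$ that is invariant under simultaneous conjugation is a polynomial in traces of products of at most $n^2$ of them. Taking the part that is linear in each matrix, we see that $\tr(Y_m\cdots Y_1)$ is a fixed polynomial in traces of products of at most $n^2$ matrices $Y_i$ with \emph{distinct} indices.

Let $T_j(k,l)=U_{kj}U_{lj}^\dagger$ be the transport from party $l$ to party $k$ through source $j$. By cyclicity of the trace, Eq.~\eqref{W} reads
\begin{equation}
W=\tr\big[T_{j_m}(k_1,k_m)\cdots T_{j_2}(k_3,k_2)\,T_{j_1}(k_2,k_1)\big].
\end{equation}
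We will cut a long simple loop into short ones by connecting each of its parties to party $1$. The connections must be chosen so that they can be used many times without repeating a source.

Fix a party $k$ and consider the vectors $\xi_j=\big(T_j(k,1),T'_j(k,1)\big)\in\CC^{2n^2}$. Choose disjoint sets of sources $J^k_1,\dots,J^k_{3n^2}$ one after another, each indexing a basis for the span of the vectors not used before. Each set has at most $2n^2$ elements. Since $d>6n^4$, some source $j(k)$ is left over, and $\xi_{j(k)}$ lies in the span of \emph{each} of these sets. Define
\begin{equation}
Z_k=T_{j(k)}(k,1),\qquad Y_i=Z_{k_{i+1}}^\dagger\,T_{j_i}(k_{i+1},k_i)\,Z_{k_i},
\end{equation}
and likewise for the primed field. Then $W=\tr(Y_m\cdots Y_1)$ and $W'=\tr(Y'_m\cdots Y'_1)$. By the theorem quoted above, it suffices to compare the traces of products of at most $n^2$ matrices $Y_i$ with distinct indices.

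Such a trace is a Wilson loop with at most $3n^2$ factors $T$. The factors inherited from the original simple loop have distinct sources. We replace the factors $Z_k$ and $Z_k^\dagger$ one at a time. In any given term, the other factors involve at most $3n^2-1$ sources, so one of the sets $J^k_1,\dots,J^k_{3n^2}$ avoids them all. We expand $Z_k$ (or its adjoint) in terms of the transports through the sources of that set. By construction, the coefficients are the same for the two fields.

After all the replacements, the trace is a linear combination of simple loops with at most $3n^2$ sources, and its primed counterpart is the same combination of the primed loops. These loops agree by assumption. Hence $W=W'$, which proves Result~\ref{r3}.

\end{document}
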